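\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Nm}{\mathbb{N}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\suc}{\mathrm{succ}}
\newcommand{\range}{\mathrm{range}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\Seq}[1]{\langle #1 \rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Trading Laver's Huge Cardinal for a Mahlo]{Trading Laver's Huge Cardinal for a Mahlo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the large cardinal strength of two partition problems on $\omega_2$.
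The first, due to Erd\H{o}s, Hajnal and Rado, asks whether every $2$-coloring of
$\omega_2\times\omega_1$ is constant on the product of an infinite set and an uncountable set.
The second asks whether $\omega_2\rightarrow(\omega_1+\omega)^2_2$.
Both relations fail in $\textsc{L}$, and both hold in a model of $\CH$ which Laver
obtained from a huge cardinal.
Using Namba forcing, we show that if there is a Mahlo cardinal, then both hold
together with $\GCH$ in a forcing extension of $\textsc{L}$.
An inaccessible cardinal is known to be necessary.
In our model the infinite set can be taken to have size $\aleph_1$ in one of the colors.
We also show that under $\CH$, raising this size to $\aleph_2$ rules out Kurepa trees
and requires $0^\#$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the large cardinals which are needed in order to destroy a
Kurepa-like object, namely a family of $\aleph_2$ subsets of $\omega_1$ of the kind that
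can be added by countable conditions and can be built in $\textsc{L}$.
Kurepa trees with no Aronszajn subtree are one example.
Komj\'ath \cite{Komjath} used two inaccessible cardinals to destroy all of them while
keeping a Kurepa tree, and Lamei Ramandi and Todorcevic \cite{LT} did the same with one.
We consider an example for which the known upper and lower bounds were much further apart.

Erd\H{o}s, Hajnal and Rado \cite{EHR} asked whether $\GCH$ implies
\begin{equation}\label{pol}
\binom{\omega_2}{\omega_1}\rightarrow\binom{\omega}{\omega_1}_2 .
\end{equation}
This says that for every $c:\omega_2\times\omega_1\to 2$ there are an infinite
$B\subset\omega_2$ and an uncountable $X\subset\omega_1$ such that $c$ is constant on
$B\times X$. We call a counterexample a \emph{Prikry coloring}, because Prikry
\cite{Prikry} showed how to force one.
Jensen constructed one in $\textsc{L}$ from a morass (see \cite{Kanamori_morasses}).
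A Prikry coloring also refutes the ordinary partition relation
\begin{equation}\label{ord}
\omega_2\rightarrow(\omega_1+\omega)^2_2 ,
\end{equation}
which says that every $c:[\omega_2]^2\to 2$ has a homogeneous set of order type
$\omega_1+\omega$. This is the first order type at which a failure is possible under $\CH$,
since $\CH$ implies $\omega_2\rightarrow(\omega_1+n)^2_2$ for all finite $n$ (see \cite{BHT}).

It follows from Jensen's construction that if $\CH$ holds together with either relation,
then $\omega_2$ is inaccessible in $\textsc{L}$.
The consistency of the two relations goes back to Laver.

\begin{thm}[\cite{Laver}, see also \cite{Kanamori_partition}]\label{Laver}
Relative to a huge cardinal, $\CH$ is consistent with an
$(\aleph_2,\aleph_2,\aleph_0)$-saturated ideal on $\omega_1$.
In such a model both \eqref{pol} and \eqref{ord} hold.
\end{thm}

Laver's ideal gives larger homogeneous sets than these, and Foreman and Hajnal \cite{FH}
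found still larger ones using an $\aleph_1$-dense ideal.
Ideals of this sort cannot exist in a forcing extension of $\textsc{L}$.
Moreover, if \eqref{pol} is required for countably many colors, then $0^\#$ exists.
So one might expect that \eqref{pol} and \eqref{ord} are also out of reach of the large
cardinals which can exist in $\textsc{L}$. Our main theorem shows that they are not.

\begin{thm}\label{main}
Assume there is a Mahlo cardinal. Then $\textsc{L}$ has a forcing extension which
satisfies $\GCH$ and the following statements.
\begin{enumerate}
\item[(a)] For every $k\in\omega$ and $c:\omega_2\times\omega_1\to\{0,\dots,k\}$ there are
$B\subset\omega_2$ and an uncountable $X\subset\omega_1$ such that either $B$ is uncountable
and $c$ is constantly $0$ on $B\times X$, or $B$ is infinite and $c$ has a constant nonzero
value on $B\times X$.
\item[(b)] $\omega_2\rightarrow(\omega_1+\omega)^2_2$.
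\end{enumerate}
\end{thm}

\begin{cor}\label{strength}
The consistency strength of each of \eqref{pol} and \eqref{ord}, together with $\GCH$,
lies between an inaccessible cardinal and a Mahlo cardinal.
Relative to a Mahlo cardinal, it is consistent with $\GCH$ that \eqref{pol} holds for every
finite number of colors and fails for countably many colors.
\end{cor}

The proof uses no saturated ideal and no generic elementary embedding.
The infinite part of the homogeneous set is a tail of a Namba sequence.
The main point, Lemma \ref{key}, is that a countable elementary submodel can certify
that a Namba tree has a subtree which is homogeneous for a point outside of the submodel.
The iteration we use is due to Shelah \cite[Chapter XI]{Shelah}.

One may ask whether the uncountable set $B$ in (a) can be made to have size $\aleph_2$.
Our second theorem shows that this is not possible in any extension of $\textsc{L}$ by
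forcing which satisfies $\CH$. It makes no assumption on the value of $2^{\aleph_1}$.

\begin{thm}\label{limit}
Assume $\CH$. Assume also that there is a Kurepa tree or that $0^\#$ does not exist.
Then there is $c:\omega_2\times\omega_1\to2$ such that for all uncountable $X\subset\omega_1$:
\begin{itemize}
\item $c$ is not constantly $0$ on $B\times X$ for any $B$ of size $\aleph_2$, and
\item $c$ is not constantly $1$ on $B\times X$ for any infinite $B$.
\end{itemize}
\end{thm}

We have not been able to close the gap in Corollary \ref{strength}.

\begin{question}
Can the Mahlo cardinal in Theorem \ref{main} be replaced by an inaccessible cardinal?
\end{question}

\section{Preliminaries}

A subset of $\omega_2$ is called \emph{large} if it has size $\aleph_2$.
We fix a sufficiently large regular cardinal $\theta$.
If $c:[\omega_2]^2\to2$, a set $H$ is \emph{$j$-homogeneous} if $c$ is constantly $j$ on
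$[H]^2$. For $f,g:\omega_1\to\omega_1$ we write $f<^*g$ if $f(\nu)<g(\nu)$ for all but
countably many $\nu$. A family of such functions is \emph{bounded} if it has an upper bound
in $<^*$. Every family of size $\aleph_1$ is bounded.

\begin{fact}[Erd\H{o}s and Rado \cite{ER}]\label{ER}
Assume $\CH$ and let $c:[\omega_2]^2\to2$. Every large set contains either a large
$0$-homogeneous set or a $1$-homogeneous set of order type $\omega_1$.
\end{fact}

We work with the version of Namba forcing which is called $\mathrm{Nm}'$ in \cite{Shelah}.
For a tree $T\subset\omega_2^{<\omega}$ and $t\in T$, let
$\suc_T(t)=\{\beta:t^\frown\beta\in T\}$.

\begin{defn}
$\Nm$ consists of all trees $T\subset\omega_2^{<\omega}$ with a node $s$, the \emph{stem},
such that every node of $T$ is comparable with $s$, and $\suc_T(t)$ is large whenever
$s\subset t\in T$. The order is inclusion.
\end{defn}

A generic filter determines a sequence $b:\omega\to\omega_2^{\textsc{V}}$ which is a branch
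of each of its members. The range of $b$ is cofinal in $\omega_2^{\textsc{V}}$, so every tail
of $b$ has infinite range. A condition $T_0$ with empty stem is isomorphic, as a tree, to
$\omega_2^{<\omega}$. Hence $\Nm$ is isomorphic to its restriction below $T_0$, and we have
the following.

\begin{fact}\label{homogeneous}
If a condition with empty stem forces a statement whose parameters are in the ground model,
then every condition of $\Nm$ forces that statement.
\end{fact}

The next two facts are from \cite[Chapter XI]{Shelah}.
It is shown there that $\Nm$ and all countably closed posets satisfy the $S$-condition,
that under $\CH$ such posets add no reals, and that the condition is preserved by revised
countable support iterations in which every other step is a suitable Levy collapse.

\begin{fact}[Shelah]\label{noreals}
Under $\CH$, the poset $\Nm$ adds no reals. In particular, it preserves $\omega_1$ and adds
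no countable subset to a set of size $\aleph_1$.
\end{fact}

\begin{fact}[Shelah]\label{iteration}
Assume $\GCH$ and let $\kappa$ be inaccessible. There is a revised countable support
iteration $\Seq{P_\xi,\dot Q_\zeta:\xi\le\kappa,\ \zeta<\kappa}$, alternating $\Nm$ with
countably closed collapses, such that:
\begin{enumerate}
\item $P_\kappa$ adds no reals;
\item if $\xi\le\kappa$ is inaccessible, then $P_\xi$ is the direct limit of the earlier
stages, has size $\xi$, has the $\xi$-chain condition and forces $\xi=\omega_2$;
\item if $\xi<\kappa$ is inaccessible, then $\dot Q_\xi$ names the poset $\Nm$ of the
extension by $P_\xi$.
\end{enumerate}
\end{fact}

The \emph{transversal hypothesis} asserts that there are functions
$f_\beta:\omega_1\to\omega$, for $\beta\in\omega_2$, any two of which agree on only a
countable set. Then the coloring $(\beta,\nu)\mapsto f_\beta(\nu)$ shows that \eqref{pol}
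fails for countably many colors. A Kurepa tree yields such functions once each of its levels
is mapped injectively into $\omega$.

\begin{fact}[\cite{Ketonen}, see also \cite{DK}]\label{TH}
If $0^\#$ does not exist, then the transversal hypothesis holds.
\end{fact}

Finally we recall the known lower bound, which is used only in Corollary \ref{strength}.
Note that $c$ is a Prikry coloring if and only if for every countably infinite
$B\subset\omega_2$, the function $c(\cdot,\nu)$ is constant on $B$ for only countably many
$\nu$.

\begin{fact}\label{lower}
If $\CH$ holds and $\omega_2$ is not inaccessible in $\textsc{L}$, then \eqref{pol} and
\eqref{ord} fail.
\end{fact}

\begin{proof}
There is $A\subset\omega_1$ such that $\textsc{L}[A]$ contains all reals and computes
$\omega_1$ and $\omega_2$ correctly. Then $\textsc{L}[A]$ contains every countable subset of
$\omega_2$. By Jensen's theorems (see \cite{Kanamori_morasses}), $\textsc{L}[A]$ has an
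$(\omega_1,1)$-morass and consequently a Prikry coloring $c$. By the remark above, $c$ is a
Prikry coloring in $\textsc{V}$.

Let $\rho:[\omega_2]^2\to\omega_1$ be Todorcevic's function from \cite[Section 9.1]{walks}.
The sets $\{\alpha<\beta:\rho(\alpha,\beta)\le\nu\}$ are countable, and by subadditivity
$\rho(\alpha,\gamma)=\rho(\alpha,\beta)$ whenever $\alpha<\beta<\gamma$ and
$\rho(\alpha,\beta)>\rho(\beta,\gamma)$. So if a countably infinite set $B$ lies above an
uncountable set $H$, there are $\alpha\in H$ for which $\rho(\alpha,\cdot)$ is constant on
$B$, with a value as large as we wish. Hence the coloring which sends $\alpha<\beta$ to
$c(\beta,\rho(\alpha,\beta))$ refutes \eqref{ord}.
\end{proof}

\section{Countable Models See Namba Trees}

Given $E\subset\omega_2$ and $T\in\Nm$, we would like to shrink $T$ so that all of its
entries after the stem are in $E$. In this section we show that it is enough for $E$ to look
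dense to one countable model, provided that $E$ belongs to a family of size $\aleph_1$ which
is known to the model. The set $E$ itself need not be in the model.

\begin{defn}
Assume $M\prec H_\theta$ is countable and $Y\in M$ is large. A set $E\subset\omega_2$ is
\emph{$M$-dense in $Y$} if $E\cap Z\cap M\neq\emptyset$ for every large $Z\subset Y$ which
is in $M$.
\end{defn}

The proof below merges $\aleph_1$ many rank functions. This device is familiar from the
partition theorems for $\aleph_2$-branching trees, see \cite{RS} and \cite{Shelah}.

\begin{lem}\label{key}
Assume $|X|\le\aleph_1$, $\vec E=\Seq{E_x:x\in X}$ is a family of subsets of $\omega_2$,
$Y$ is large, and $T\subset Y^{<\omega}$ is a condition in $\Nm$.
Let $M\prec H_\theta$ be countable with $\vec E,Y,T\in M$.
If $x\in X$ and $E_x$ is $M$-dense in $Y$, then some $T'\le T$ forces that
$\dot b(n)\in E_x$ for all but finitely many $n$.
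\end{lem}

\begin{proof}
Let $s$ be the stem of $T$. We only consider nodes of $T$ which extend $s$.
For each $y\in X$ define a rank by recursion on $\xi$ as follows:
$\rk_y(t)\le\xi$ if and only if
\[
|\{\beta\in E_y\cap\suc_T(t):\text{there is no }\zeta<\xi\text{ with }
\rk_y(t^\frown\beta)\le\zeta\}|\le\aleph_1 .
\]
Let $\rk_y(t)$ be the least such $\xi$, and let $\rk_y(t)=\infty$ if there is none.
The definition gives two properties.
\begin{enumerate}
\item[(i)] If $\rk_y(t)<\infty$, then the set
\[
D_y(t)=\{\beta\in E_y\cap\suc_T(t):\rk_y(t^\frown\beta)\ge\rk_y(t)\}
\]
has size at most $\aleph_1$.
\item[(ii)] If $\rk_y(t)=\infty$, then $\rk_y(t^\frown\beta)=\infty$ for $\aleph_2$ many
$\beta\in E_y\cap\suc_T(t)$.
\end{enumerate}
For (ii), note that otherwise $\rk_y(t)\le\xi$ for any $\xi$ above all ordinal values of
$\rk_y$.

For each $t$ let
\[
Z(t)=\suc_T(t)\setminus\bigcup\{D_y(t):y\in X\text{ and }\rk_y(t)<\infty\}.
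\]
By (i) and since $|X|\le\aleph_1$, this is a large subset of $Y$.
The function $t\mapsto Z(t)$ is defined from $\vec E$ and $T$, with no reference to $x$.
So it is in $M$.

We claim that $\rk_x(s)=\infty$. Suppose $t\in M$ and $\rk_x(t)<\infty$.
Since $Z(t)\in M$, there is $\beta\in E_x\cap Z(t)\cap M$. Then $t^\frown\beta\in M$, and
$\rk_x(t^\frown\beta)<\rk_x(t)$ because $\beta\notin D_x(t)$.
Since $s\in M$, if $\rk_x(s)$ were an ordinal we could repeat this step forever and obtain
an infinite decreasing sequence of ordinals.

Let $T'$ consist of the initial segments of $s$ together with all $t\in T$ extending $s$
such that $t(n)\in E_x$ and $\rk_x(t\rest(n+1))=\infty$ whenever $|s|\le n<|t|$.
By (ii), $T'$ is a condition with stem $s$. It forces that $\dot b(n)\in E_x$ for all
$n\ge|s|$.
\end{proof}

\section{Namba Forcing Introduces Homogeneous Sets}

In this section we show that, under $\CH$, forcing once with $\Nm$ provides the homogeneous
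sets of Theorem \ref{main} for all colorings of the ground model.
In both cases, the absence of a homogeneous set in one color produces $M$-dense sets in
another color. We begin with colorings of $\omega_2\times\omega_1$.

\begin{lem}\label{cover}
Assume $\CH$. Let $c$ be a coloring of $\omega_2\times\omega_1$ which is not constantly $0$
on any product of two uncountable sets. Then every large set $Z$ has a countable subset $B$
such that $\{\nu\in\omega_1:\forall\beta\in B\ c(\beta,\nu)=0\}$ is countable.
\end{lem}

\begin{proof}
Suppose $Z$ is a counterexample. For each countable $a\subset\omega_1$ let
\[
Z_a=\{\beta\in Z:\forall\nu\in a\ c(\beta,\nu)=0\}.
\]
By $\CH$ there are only $\aleph_1$ many such sets. So we can fix $\delta\in Z$ such that
every $Z_a$ containing $\delta$ is large.

We choose pairwise distinct $\nu_i\in\omega_1$ and pairwise distinct $\beta_i\in Z$ by
recursion on $i\in\omega_1$. Since $\{\delta\}\cup\{\beta_l:l<i\}$ is a countable subset of
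$Z$, there is a new $\nu_i$ with $c(\delta,\nu_i)=0$ and $c(\beta_l,\nu_i)=0$ for all $l<i$.
Let $a=\{\nu_l:l\le i\}$. Then $\delta\in Z_a$, so $Z_a$ is large and we can pick a new
$\beta_i\in Z_a$. In the end $c(\beta_i,\nu_l)=0$ for all $i,l$ in $\omega_1$, which
contradicts the assumption on $c$.
\end{proof}

\begin{prop}\label{rectangle}
Assume $\CH$, $k\in\omega$ and $c:\omega_2\times\omega_1\to\{0,\dots,k\}$ is not constantly
$0$ on any product of two uncountable sets. Then $\Nm$ forces that $c$ has a constant
nonzero value on $B\times X$ for some infinite $B$ and some uncountable $X$.
\end{prop}

\begin{proof}
Let $E^j_\nu=\{\beta:c(\beta,\nu)=j\}$. Assume $M\prec H_\theta$ is countable, $c\in M$ and
$\nu=M\cap\omega_1$. If $Z\in M$ is large, then a set $B\subset Z$ as in Lemma \ref{cover}
can be found in $M$. Both $B$ and the countable subset of $\omega_1$ associated to it are
contained in $M$. Therefore
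\begin{equation}\label{nonzero}
c(\beta,\nu)\neq0\text{ for some }\beta\in Z\cap M .
\end{equation}

It follows that there are a large $Y\in M$ and $j\in\{1,\dots,k\}$ such that $E^j_\nu$ is
$M$-dense in $Y$. Otherwise we could find large sets
$\omega_2=Z_0\supset Z_1\supset\dots\supset Z_k$ in $M$ with
$E^j_\nu\cap Z_j\cap M=\emptyset$ for $1\le j\le k$, and $Z_k$ would violate \eqref{nonzero}.

By the pressing down lemma, one pair $(Y,j)$ works for all $M$ in a stationary set
$\Sigma\subset[H_\theta]^\omega$. Let $T_0=Y^{<\omega}$.
Given $T\le T_0$ and $\gamma\in\omega_1$, pick $M\in\Sigma$ with $T,\gamma\in M$ and let
$\nu=M\cap\omega_1$. Then $\nu>\gamma$. Lemma \ref{key}, applied to
$\Seq{E^j_\mu:\mu\in\omega_1}$, gives an extension of $T$ which forces that $\dot b$ is
eventually in $E^j_\nu$.

Now assume $b$ is generic below $T_0$. The set of all $\nu$ such that $b$ is eventually in
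$E^j_\nu$ is unbounded in $\omega_1$. Since $\omega_1$ is preserved, there is $m\in\omega$
such that
\[
X=\{\nu:\forall n\ge m\ \ b(n)\in E^j_\nu\}
\]
is uncountable. Then $c$ is constantly $j$ on $\{b(n):n\ge m\}\times X$.
By Fact \ref{homogeneous} we are done.
\end{proof}

For a coloring of pairs there is more to arrange. The Namba sequence has to be homogeneous,
and so does the uncountable set below it, both in the color which joins them.

\begin{prop}\label{pairs}
Assume $\CH$ and let $c:[\omega_2]^2\to2$. Then $\Nm$ forces that $c$ has a homogeneous set
of order type $\omega_1+\omega$.
\end{prop}

\begin{proof}
We may assume that $c$ has no such set in the ground model. In particular no large set is
homogeneous. By Fact \ref{ER}, every large set contains a $1$-homogeneous set of order type
$\omega_1$.

Call a subset of $\omega_2$ \emph{thin} if it contains no uncountable $1$-homogeneous set.
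A countable union of thin sets is thin.
For $\delta\in\omega_2$ and countable $a\subset\omega_2$ let
\begin{align*}
X_\delta&=\{\alpha<\delta:c(\alpha,\delta)=0\},\\
N(a)&=\{\beta\in\omega_2:\forall\alpha\in a\ (\alpha<\beta\text{ and }c(\alpha,\beta)=0)\}.
\end{align*}

\begin{claim}\label{top}
There is $\delta\in\omega_2$ such that for every countable $a\subset X_\delta$, the set
$X_\delta\cap N(a)$ is not thin.
\end{claim}

\begin{proof}
Suppose not. For each $\delta$ of cofinality $\omega_1$, fix a countable
$a_\delta\subset X_\delta$ such that $X_\delta\cap N(a_\delta)$ is thin.
The set $a_\delta$ is bounded in $\delta$. By the pressing down lemma and $\CH$, there are a
stationary $S\subset\omega_2$ and a set $a$ with $a_\delta=a$ for all $\delta\in S$.
Note that $S\subset N(a)$.

Choose a $1$-homogeneous $H\subset S$ of order type $\omega_1$, and then a $1$-homogeneous
$B\subset S$ of order type $\omega$ which lies above $H$.
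For $\delta\in B$, the set $H\cap X_\delta$ is a $1$-homogeneous subset of a thin set, so it
is countable. Hence $(H\setminus\bigcup_{\delta\in B}X_\delta)\cup B$ is $1$-homogeneous and
has order type $\omega_1+\omega$. This is a contradiction.
\end{proof}

Fix $\delta$ as in the claim. Let $X=X_\delta$ and $Y=\omega_2\setminus(\delta+1)$.
For $x\in X$ let $E_x=\{\beta\in Y:c(x,\beta)=0\}$.
Let $T_0$ be the tree of all increasing $t\in Y^{<\omega}$ such that $\range(t)$ is
$0$-homogeneous and $N(\range(t))$ is large.

\begin{claim}
$T_0$ is a condition with empty stem.
\end{claim}

\begin{proof}
The empty sequence is in $T_0$. Let $t\in T_0$ and $Z=Y\cap N(\range(t))$.
Let $Z'$ be the set of all $\beta\in Z$ such that $Z\cap N(\{\beta\})$ is not large.
Then $Z\setminus Z'\subset\suc_{T_0}(t)$, so it is enough to see that $Z'$ is not large.
If it were, we could choose an increasing sequence $\Seq{\beta_i:i\in\omega_2}$ in $Z'$ with
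$\beta_i\notin\bigcup_{l<i}N(\{\beta_l\})$. Its range would be a large $1$-homogeneous set.
\end{proof}

\begin{claim}\label{density}
For every $T\le T_0$ and every countable $a\subset X$, there are $x\in X\cap N(a)$ and
$T'\le T$ such that $T'$ forces that $\dot b$ is eventually in $E_x$.
\end{claim}

\begin{proof}
Let $M\prec H_\theta$ be countable with $c,\delta,T\in M$.
By Claim \ref{top} there is $x\in X\cap N(a)$ which is outside of every thin set in $M$.
By Lemma \ref{key} it suffices to show that $E_x$ is $M$-dense in $Y$.

Let $Z\subset Y$ be a large set in $M$. By elementarity, $M$ has as an element a
$1$-homogeneous $B\subset Z$ of order type $\omega$. The set
\[
W=\{\alpha\in X:\forall\beta\in B\ c(\alpha,\beta)=1\}
\]
is in $M$. It is thin, because it lies below $B$ and there is no $1$-homogeneous set of
order type $\omega_1+\omega$. So $x\notin W$, which means that $E_x$ meets $B$.
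Since $B\subset Z\cap M$, the claim follows.
\end{proof}

Assume $b$ is generic below $T_0$ and work in the extension.
Let $X^*$ be the set of all $x\in X$ such that $b$ is eventually in $E_x$.
By Fact \ref{noreals}, every countable $a\subset X$ is in the ground model.
So Claim \ref{density} shows that $X^*\cap N(a)\neq\emptyset$ for all such $a$.
Choose $x_i\in X^*\cap N(\{x_l:l<i\})$ by recursion on $i\in\omega_1$.
This sequence is increasing and its range is $0$-homogeneous.
There are $m\in\omega$ and an uncountable $I\subset\omega_1$ such that $b(n)\in E_{x_i}$ for
all $i\in I$ and $n\ge m$. Since $b$ is a branch of $T_0$, the set
\[
\{x_i:i\in I\}\cup\{b(n):n\ge m\}
\]
is $0$-homogeneous and has order type $\omega_1+\omega$.
An application of Fact \ref{homogeneous} finishes the proof.
\end{proof}

\section{Where a Kurepa Tree Gets in the Way}

This section is devoted to Theorem \ref{limit}. Either of its two hypotheses implies the
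transversal hypothesis. So it is enough to prove the next theorem, and to let
$c(\beta,\nu)=1$ exactly when $\nu\in A_\beta$.

\begin{thm}\label{Luzin}
Assume $\CH$ and the transversal hypothesis. Then there is a sequence
$\Seq{A_\beta:\beta\in\omega_2}$ of subsets of $\omega_1$ such that:
\begin{enumerate}
\item[(A)] $\bigcap_{\beta\in B}A_\beta$ is countable for every infinite $B\subset\omega_2$;
\item[(B)] if $X\subset\omega_1$ is uncountable and $Y$ is large, then
$A_\beta\cap X\neq\emptyset$ for some $\beta\in Y$.
\end{enumerate}
\end{thm}

The proof splits according to whether there is an unbounded family of $\aleph_2$ functions
from $\omega_1$ to $\omega_1$. If there is none, we get more than we need.

\begin{lem}\label{bounded}
Assume $\CH$, and assume that every family of $\aleph_2$ functions from $\omega_1$ to
$\omega_1$ is bounded. Then there is a Prikry coloring.
\end{lem}

\begin{proof}
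Fix distinct $z_\beta\in2^{\omega_1}$ for $\beta\in\omega_2$, and let
$\Seq{S_i:i\in\omega_1}$ list all countable subsets of $2^{<\omega_1}$.
For each countably infinite $B\subset\omega_2$ choose $h_B:\omega_1\to\omega_1$ such that
$S_{h_B(\nu)}=\{z_\beta\rest\nu:\beta\in B\}$ for all $\nu$.
There are $\aleph_2$ many such $B$, so some $g$ bounds all of the functions $h_B$.

For each $\nu\in\omega_1$ there are only countably many $i\le g(\nu)$.
So we can choose $d_\nu:2^{<\omega_1}\to2$ which is not constant on any infinite $S_i$ with
$i\le g(\nu)$. Let $c(\beta,\nu)=d_\nu(z_\beta\rest\nu)$.
Given $B$, for all sufficiently large $\nu$ the set $S_{h_B(\nu)}$ is infinite and
$h_B(\nu)<g(\nu)$. For these $\nu$, the function $c(\cdot,\nu)$ is not constant on $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Luzin}]
If $c$ is a Prikry coloring, the sets $A_\beta=\{\nu:c(\beta,\nu)=1\}$ satisfy (A) and (B).
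So by Lemma \ref{bounded} we may assume that some family of $\aleph_2$ functions is
unbounded. Then there is an unbounded $<^*$-increasing sequence
$\Seq{g_\beta:\beta\in\omega_2}$ of strictly increasing functions from $\omega_1$ to
$\omega_1$. Observe that $\{g_\beta:\beta\in Y\}$ is unbounded for every large $Y$.
Let $\Seq{f_\beta:\beta\in\omega_2}$ witness the transversal hypothesis.

For each $\beta\in\omega_2$ choose $e_\beta:\beta\to\omega_1$ such that for all
$\delta\in\omega_1$:
\begin{itemize}
\item $g_\alpha(\delta)<g_\beta(\delta)$ whenever $\alpha<\beta$ and
$e_\beta(\alpha)\le\delta$;
\item $\alpha\mapsto f_\alpha(\delta)$ is one-to-one on
$\{\alpha<\beta:e_\beta(\alpha)\le\delta\}$.
\end{itemize}
To do this, list $\beta$ in order type at most $\omega_1$. Let $e_\beta(\alpha)$ be a point
from which on $g_\alpha$ is below $g_\beta$, and $f_\alpha$ differs from $f_{\alpha'}$ for
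each of the countably many $\alpha'$ listed before $\alpha$.
By the second requirement, the set
\[
F(\beta,\delta)=\{g_\alpha(\delta):\alpha<\beta,\ e_\beta(\alpha)\le\delta
\text{ and }f_\alpha(\delta)<f_\beta(\delta)\}
\]
is finite. By the first, it does not contain $g_\beta(\delta)$.

Let $\Seq{a_i:i\in\omega_1}$ list all countably infinite subsets of $\omega_1$.
Choose countable sets $R_j\subset\omega_1$, by recursion on $j\in\omega_1$, such that
\begin{equation}\label{independent}
a_i\cap\bigcap_{j\in F}R_j\setminus\bigcup_{j\in F'}R_j\ \text{ is infinite}
\end{equation}
for all $i$ and all disjoint finite $F,F'\subset\omega_1\setminus i$.
This is possible because at each stage only countably many infinite sets have to be split.

Let $\delta_\beta(\nu)$ be the least $\delta$ with $g_\beta(\delta)>\nu$.
We put $\nu$ in $A_\beta$ if and only if, for $\delta=\delta_\beta(\nu)$,
\[
\nu\in R_{g_\beta(\delta)}\setminus\bigcup_{j\in F(\beta,\delta)}R_j .
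\]

To prove (A), let $\beta_0<\beta_1<\cdots$ be in $B$.
Fix $\gamma\in\omega_1$ above $e_{\beta_n}(\beta_m)$ for all $m<n$, and assume
$\nu\ge\sup_n g_{\beta_n}(\gamma)$. We show that $\nu\notin\bigcap_nA_{\beta_n}$.
Let $\delta_n=\delta_{\beta_n}(\nu)$. Then $\delta_n>\gamma$, so
\[
g_{\beta_{n+1}}(\delta_n)>g_{\beta_n}(\delta_n)>\nu .
\]
Hence $\delta_{n+1}\le\delta_n$ for all $n$, and there are $m$ and $\delta$ with
$\delta_n=\delta$ for all $n\ge m$.
The natural numbers $f_{\beta_n}(\delta)$ are pairwise distinct, so
$f_{\beta_m}(\delta)<f_{\beta_n}(\delta)$ for some $n>m$.
Then $j=g_{\beta_m}(\delta)$ belongs to $F(\beta_n,\delta)$.
Now $\nu\in A_{\beta_m}$ requires $\nu\in R_j$, while $\nu\in A_{\beta_n}$ requires
$\nu\notin R_j$. This proves (A).

To prove (B), fix $X$ and $Y$. Since $\{g_\beta:\beta\in Y\}$ is unbounded, there is a least
$\delta$ such that $\{g_\beta(\delta):\beta\in Y\}$ is uncountable.
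Let $\eta\in\omega_1$ be above $g_\beta(\delta')$ for all $\beta\in Y$ and $\delta'<\delta$.
For each limit $\xi\in\omega_1$ choose $\beta_\xi\in Y$ with $g_{\beta_\xi}(\delta)\ge\xi$.
By the pressing down lemma there are a stationary $S\subset\omega_1$ and a finite set $F$
such that $F(\beta_\xi,\delta)\cap\xi=F$ for all $\xi\in S$.
Pick $i$ with
\[
a_i\subset X\setminus\Big(\eta\cup\bigcup_{j\in F}R_j\Big),
\]
and then pick $\xi\in S$ above $i$ and above $\sup(a_i)$. Let $\beta=\beta_\xi$.
Every $\nu\in a_i$ satisfies $\eta\le\nu<g_\beta(\delta)$, so $\delta_\beta(\nu)=\delta$.
The ordinal $g_\beta(\delta)$ and all elements of $F(\beta,\delta)\setminus F$ are above $i$.
By \eqref{independent}, some $\nu\in a_i\cap R_{g_\beta(\delta)}$ is outside of $R_j$ for all
$j\in F(\beta,\delta)\setminus F$. By the choice of $a_i$, it is also outside of $R_j$ for
$j\in F$. Therefore $\nu\in A_\beta\cap X$.
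\end{proof}

\section{A Mahlo Cardinal Is Enough}

It remains to put Propositions \ref{rectangle} and \ref{pairs} into Shelah's iteration.
The role of the Mahlo cardinal is to make sure that every coloring of the final model has a
restriction which is treated at some stage.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\kappa$ be a Mahlo cardinal. Then $\kappa$ is Mahlo in $\textsc{L}$.
Let $P_\kappa$ be the iteration of Fact \ref{iteration}, defined in $\textsc{L}$.
Let $G\subset P_\kappa$ be $\textsc{L}$-generic and let $G_\xi=G\cap P_\xi$.
The model $\textsc{L}[G]$ has the same reals and the same $\omega_1$ as $\textsc{L}$, and its
$\omega_2$ is $\kappa$. Since $P_\kappa$ has size $\kappa$ and the $\kappa$-chain condition,
counting names shows that $\textsc{L}[G]$ satisfies $\GCH$.

Assume $c\in\textsc{L}[G]$ is a coloring of $\kappa\times\omega_1$ or of $[\kappa]^2$ with
finitely many colors. For $\xi<\kappa$, let $c_\xi$ be its restriction to
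$\xi\times\omega_1$ or to $[\xi]^2$, respectively.
Fix a name for $c$. In $\textsc{L}$, choose for each point of the domain a maximal antichain
which decides its color. Each of these antichains has size less than $\kappa$, so it is
contained in some $P_\zeta$ with $\zeta<\kappa$.
Hence in $\textsc{L}$ there is a club of $\xi<\kappa$ such that $P_\xi$ contains the
antichains of all points in the domain of $c_\xi$.
Let $\xi$ be an element of this club which is inaccessible in $\textsc{L}$.

Then $c_\xi\in\textsc{L}[G_\xi]$. In this model $\CH$ holds and $\xi=\omega_2$, and
$\textsc{L}[G_{\xi+1}]$ is a generic extension of it by $\Nm$.
If $c$ is as in (a), then either $c_\xi$ is constantly $0$ on a product of two uncountable
sets in $\textsc{L}[G_\xi]$, or Proposition \ref{rectangle} gives the other alternative of
(a) in $\textsc{L}[G_{\xi+1}]$.
If $c:[\kappa]^2\to2$, then Proposition \ref{pairs} gives a homogeneous set of order type
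$\omega_1+\omega$ in $\textsc{L}[G_{\xi+1}]$.
All of these models have the same $\omega_1$, so the sets we have found are as required in
$\textsc{L}[G]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{strength}]
The two bounds are Fact \ref{lower} and Theorem \ref{main}.
Since $\textsc{L}[G]$ is a set forcing extension of $\textsc{L}$, it does not contain $0^\#$.
By Fact \ref{TH} it satisfies the transversal hypothesis, so in this model \eqref{pol} fails
for countably many colors.
\end{proof}

\end{document}
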